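\documentclass[]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\def\C{\mathbb C}
\def\Cd#1{(\C^#1,0)}
\def\dif#1{\Diff_{#1}}
\newcommand{\yy}{{\bf y}}
\newcommand{\ee}{{\bf e}}
\newcommand{\vp}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\wt}[1]{\widetilde{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\obra}[3]{{\sc #1} {\em #2}. {#3}.}

\title[Parabolic curves without blow-ups]
{Parabolic curves asymptotic to formal invariant curves: a proof without blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

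\begin{document}

\begin{abstract}
L\'opez-Hernanz and Sanz S\'anchez showed that every formal invariant curve of a tangent to the identity diffeomorphism of $\Cd2$, other than a curve of fixed points, is the asymptotic expansion of an attracting or repelling parabolic curve. We give a short proof which needs no reduction of singularities, no infinitesimal generator and no fixed point theorem. The parabolic curve is an explicit limit of iterates, and its direction is read from the Jacobian determinant along the formal curve. The same construction gives their theorem on well placed curves in any dimension.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give an elementary proof of the following result of L\'opez-Hernanz and Sanz S\'anchez \cite{Lop-S}. We write $\dif1\Cd n$ for the group of holomorphic germs $F:\Cd n\to\Cd n$ with $DF(0)=I$.

\begin{Theorem}\label{Theorem1}
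Suppose that $F\in\dif1\Cd2$ leaves invariant a formal curve $\G$ which does not lie in its fixed point set. Then $F$ has an attracting or a repelling parabolic curve asymptotic to $\G$.
\end{Theorem}

The terminology is that of \cite{Lop-S}. By a {\em formal curve} we mean a prime ideal $\G\subset\C[[z_1,\dots,z_n]]$ with one-dimensional quotient ring. Invariance means that $h\circ F\in\G$ whenever $h\in\G$, and $\G$ lies in the fixed point set when it contains the components of $F-\id$. Let $\Delta\subset\C$ be a simply connected domain with $0\in\partial\Delta$. An injective holomorphic map $\vp:\Delta\to\C^n$ with $\lim_{s\to0}\vp(s)=0$ is an {\em attracting parabolic curve} if $F(\vp(\Delta))\subset\vp(\Delta)$ and all the orbits of $\vp^{-1}\circ F\circ\vp$ tend to $0$. It is a {\em repelling} one if this holds for $F^{-1}$. It is {\em asymptotic to $\G$} if it admits an irreducible parametrization of $\G$ as asymptotic expansion at $s=0$.

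For curves of Briot-Bouquet type, Theorem~\ref{Theorem1} goes back to \'Ecalle \cite{Eca} and Hakim \cite{Hak}. The proof of the general case in \cite{Lop-S} has two parts. First, $F$ is brought to a normal form by reducing the singularities of its infinitesimal generator along $\G$. Then, following Hakim, an invariant graph is found for each order of contact with $\G$ by Banach's fixed point theorem, and these graphs are shown to coincide. Much of the work comes from the fact that the dynamics on the graph depends on the unknown graph. The papers \cite{Lop-R-R-S,Lop-R-S-V} go further and describe all the orbits asymptotic to $\G$, and the second one shortens the estimates by using Schauder's theorem. Both keep the scheme of blow-ups, normal form and fixed point argument, as does the recent survey \cite{Lop}.

We work instead in the original coordinates, however singular $\G$ may be. An irreducible parametrization $\g$ of $\G$ satisfies $F\circ\g=\g\circ\theta$ for a formal series $\theta$. We take arbitrary holomorphic maps $g$ and $f$ on a sector with expansions $\g$ and $\theta$, and we put
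\begin{equation}\label{eq:limit}
\vp=\lim_{j\to\infty}F^{-j}\circ g\circ f^{j}.
\end{equation}
The error $F^{-1}\circ g\circ f-g$ is flat, hence summable along the orbits of $f$. So the limit exists as soon as $F^{-1}$ does not expand distances near the image of $g$. Moreover, since the error is flat, distances near $g(s)$ may be measured with norms that degenerate like any power of $|s|$. This freedom replaces the blow-ups. The construction is carried out in section~\ref{sec:main}. In section~\ref{sec:dim2} we see that, for $n=2$, the frame formed by $\g'(s)$ and a very short coordinate vector gives suitable norms, under a sign condition on $\det DF(\g(s))$ which holds either for $F$ or for $F^{-1}$. Besides basic function theory, we use only the existence of Puiseux parametrizations and the Borel-Ritt theorem.

Several ingredients are borrowed. Solving $F\circ\vp=\vp\circ f$ instead of looking for a graph is the parameterization method of Cabr\'e, Fontich and de la Llave \cite{Cab-F-L}, applied to parabolic points in \cite{Bal-F-L-M}. The closest work in this direction is due to Baldom\'a and Haro \cite{Bal-H} and to Baldom\'a, Fontich and Mart\'{\i}n \cite{Bal-F-M}. They correct a sectorial realization of a formal solution to a true solution, for a non-singular curve and a map which is already in a prepared form. Limits such as (\ref{eq:limit}) are classical since Koenigs and Poincar\'e, and our weight $|s|^{-N}$ plays the role of the high order of contact in \cite{Hak}. Studying the linearized equation through $\g'$ and a determinant is the usual reduction of order, familiar in the study of separatrices (see for instance \cite{Gel-S}). Finally, our sign condition and the choice between $F$ and $F^{-1}$ are versions of the saddle domain and of Proposition~4.1 of \cite{Lop-S}. What we add is the non-expansion estimate in degenerate norms, together with the observation that in dimension two it requires no preparation of $F$ or $\G$.

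The construction is valid in any dimension, and in section~\ref{sec:conclusion} it gives the second theorem of \cite{Lop-S}. The hypothesis of that theorem, recalled there, asks for a transform of $(F,\G)$ of a certain shape.

\begin{Theorem}\label{Theorem2}
If a formal invariant curve $\G$ is well placed for $F\in\dif1\Cd n$, then $F$ has an attracting parabolic curve asymptotic to $\G$.
\end{Theorem}

\section{Formal invariant curves and invariant sectors}\label{sec:definitions}

A {\em parametrization} of a formal curve $\G$ is a non-zero $\g\in(s\C[[s]])^n$ such that $h\circ\g=0$ for all $h\in\G$. By Puiseux's theorem (see \cite[Chapter~I]{Cam}), $\G$ has an {\em irreducible} parametrization $\g$, which identifies $\C[[s]]$ with the normalization of $\C[[z_1,\dots,z_n]]/\G$. In particular, any parametrization of $\G$ has the form $\g\circ\sigma$ with $\sigma\in s\C[[s]]$, and $s=(h_1\circ\g)/(h_2\circ\g)$ for some formal series $h_1,h_2$. The next lemma is standard.

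\begin{lemma}\label{lm:theta}
Let $\G$ be a formal invariant curve of $F\in\dif1\Cd n$, not lying in the fixed point set, and let $\g$ be an irreducible parametrization of $\G$. There is $\theta\in\C[[s]]$ such that
\begin{equation}\label{eq:theta}
F\circ\g=\g\circ\theta,\qquad \theta(s)=s+as^{r+1}+O(s^{r+2}),\qquad a\ne0,\ r\ge1.
\end{equation}
\end{lemma}

\begin{proof}
By invariance, $F\circ\g$ is a parametrization of $\G$, so it equals $\g\circ\theta$ for some $\theta\in s\C[[s]]$. Put $\lambda=\theta'(0)$ and $Lh=h\circ F-h$. If $h\circ\g=cs^i+O(s^{i+1})$ with $c\neq0$, then
$$
(L^jh)\circ\g=c(\lambda^i-1)^js^i+O(s^{i+1})\qquad\text{for all }j\ge1.
$$
Since $DF(0)=I$, the series $L^jh$ has order at least $j$, and taking $j>i$ gives $\lambda^i=1$. For $h=h_1$ and $h=h_2$ the exponents $i$ are consecutive, so $\lambda=1$. Finally $\theta(s)\ne s$, since otherwise $(F-\id)\circ\g=0$.
\end{proof}

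We use the sectors
$$
S(\eta,\delta)=\{s\in\C:0<|s|<\delta,\ |\arg s|<\eta\}.
$$
For $u$ holomorphic on a sector, $u\sim\sum u_is^i$ means that $u(s)-\sum_{i<N}u_is^i=O(|s|^N)$ as $s\to0$, for every $N$. A function is {\em flat} if it is $O(|s|^N)$ for every $N$. Asymptotic expansions are compatible with algebraic operations and with composition, and they can be differentiated on any narrower sector. The Borel-Ritt theorem states that {\em every series in $\C[[s]]$ is the asymptotic expansion of a holomorphic function on $S(\pi/2,1)$}. For these facts see \cite[sections 8 and 9]{Was}.

From one-dimensional dynamics we need only the following easy part of the Leau-Fatou theorem.

\begin{lemma}\label{lm:sector}
Let $0<\eta\le\pi/(4r)$ and let $f(s)=s-s^{r+1}+O(s^{r+2})$ be holomorphic on a sector $S(\eta,\delta_0)$. For every small enough $\delta$, the map $f$ sends $S=S(\eta,\delta)$ into itself and, for $s\in S$,
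\begin{equation}\label{eq:orbit}
|f(s)|\le|s|\left(1-\tfrac12|s|^r\right),\qquad\sum_{j\ge0}|f^j(s)|^{r+1}\le2|s|.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality holds for small $\delta$ because $\Real(s^r)\ge|s|^r/\sqrt2$ on $S$. Also,
$$
\arg f(s)-\arg s=-|s|^r\bigl(\sin(r\arg s)+O(|s|)\bigr).
$$
For small $\delta$, this difference is less than $\eta/2$ in absolute value, and its sign is opposite to that of $\arg s$ when $|\arg s|\ge\eta/2$. Hence $f(S)\subset S$. The second inequality follows by summing $|s|^{r+1}\le2(|s|-|f(s)|)$ along the orbit.
\end{proof}

\begin{lemma}\label{lm:injective}
Let $f:S\to S$ be as in Lemma~\ref{lm:sector} and let $F\in\dif1\Cd n$. Suppose that $\vp:S\to\C^n$ is holomorphic, that $F\circ\vp=\vp\circ f$, and that $\vp$ has a non-zero asymptotic expansion without constant term. Then, for every small enough $\eta'>0$, there is $\delta'>0$ such that the restriction of $\vp$ to $S'=S(\eta',\delta')$ is an attracting parabolic curve for $F$.
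\end{lemma}

\begin{proof}
Some component $u$ of $\vp$ has expansion $cs^m+\cdots$ with $c\ne0$ and $m\ge1$. Let $\eta'<\min\{\eta,\pi/(2m)\}$. On $S'$ we have $u'(s)=mcs^{m-1}(1+O(s))$, so $\Real(u'/c)>0$ if $\delta'$ is small. As $S'$ is convex, integration along a segment gives
$$
\Real\frac{u(s)-u(t)}{c\,(s-t)}>0\qquad\text{for distinct }s,t\in S'
$$
(this is the Noshiro-Warschawski argument). Thus $\vp$ is injective on $S'$. By Lemma~\ref{lm:sector}, for small $\delta'$ we have $f(S')\subset S'$ and the orbits of $f=\vp^{-1}\circ F\circ\vp$ tend to $0$.
\end{proof}

\section{Parabolic curves along directions of saddle type}\label{sec:main}

In this section we fix $F\in\dif1\Cd n$, a non-zero $\g\in(s\C[[s]])^n$ and a series $\theta$ satisfying (\ref{eq:theta}). The $r$ solutions $\xi$ of $a\xi^r=-1$ are the {\em attracting directions} of $\theta$.

\begin{definition}\label{def:saddle}
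A series $\mu\in\C[[s]]$ is of {\em saddle type} at an attracting direction $\xi$ if either $\mu=1+O(s^r)$, or $\mu=1+bs^\ell+O(s^{\ell+1})$ with $1\le\ell<r$ and $\Real(b\xi^\ell)>0$.
\end{definition}

\begin{theorem}\label{th:main-technical}
Let $\xi$ be an attracting direction. Suppose that there is a matrix $P$ with entries in $\C[[s]]$ and $\det P\not\equiv0$ such that
\begin{equation}\label{eq:frame}
P(\theta(s))^{-1}\,DF(\g(s))\,P(s)=\diag(\mu_1(s),\dots,\mu_n(s))+O(s^r),
\end{equation}
where every $\mu_i$ is of saddle type at $\xi$. Then there are a sector $\Delta=\xi S(\eta,\delta)$ and holomorphic maps $f:\Delta\to\Delta$ and $\vp:\Delta\to\C^n$ such that
$$
f\sim\theta,\qquad\vp\sim\g,\qquad F\circ\vp=\vp\circ f.
$$
The restriction of $\vp$ to a smaller sector is an attracting parabolic curve for $F$.
\end{theorem}

Notice that $P(0)$ is not required to be invertible. We divide the proof into three steps. The Euclidean norm and its operator norm are both denoted by $|\cdot|$.

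\strut

{\em Choosing the sector.-} Replacing $\g(s)$, $\theta(s)$ and $P(s)$ by $\g(\xi s)$, $\theta(\xi s)/\xi$ and $P(\xi s)$, we may assume that $\xi=1$ and $a=-1$. We may also truncate each $\mu_i$ to a polynomial of degree less than $r$. By the Borel-Ritt theorem, there are holomorphic maps
$$
g\sim\g,\qquad f\sim\theta,\qquad Q\sim P
$$
on $S(\pi/2,1)$. Each $\mu_i$ is either $1$ or $1+bs^\ell+\cdots$ with $\Real b>0$. So we can fix $\eta\le\pi/(4r)$ such that, for small $\delta$,
\begin{equation}\label{eq:mu}
|\mu_i(s)|\ge\Real\mu_i(s)\ge1\qquad\text{for }s\in S=S(\eta,\delta),\ i=1,\dots,n.
\end{equation}
We will decrease $\delta$ finitely many times. By Lemma~\ref{lm:sector}, we always have $f(S)\subset S$ and (\ref{eq:orbit}).

\strut

{\em Norms for which the inverse does not expand.-} Put $G=F^{-1}$ and let $d$ be the order of $\det P$. For small $\delta$, the matrix $Q$ is bounded and invertible on $S$, with $|Q(s)^{-1}|=O(|s|^{-d})$, and all the balls
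$$
B_s=\{z\in\C^n:|z-g(s)|\le|s|^{d+r}\},\qquad s\in S,
$$
lie in a fixed ball on which $F$ and $G$ are holomorphic, $F\circ G=\id$ and $DG$ is Lipschitz.

Since $DF(\g)^{-1}=DG(\g\circ\theta)$, the inverse of the left hand side of (\ref{eq:frame}) is the asymptotic expansion of $Q(s)^{-1}DG(g(f(s)))Q(f(s))$. Therefore
$$
Q(s)^{-1}\,DG(g(f(s)))\,Q(f(s))=\diag(1/\mu_1(s),\dots,1/\mu_n(s))+O(|s|^r).
$$
Replacing the point $g(f(s))$ by any $z\in B_{f(s)}$ changes this matrix by $O(|s|^{-d}|s|^{d+r})=O(|s|^r)$. Hence, by (\ref{eq:mu}), there is $K>0$ such that
\begin{equation}\label{eq:derivative}
|Q(s)^{-1}\,DG(z)\,Q(f(s))|\le1+K|s|^r\qquad\text{for }s\in S,\ z\in B_{f(s)}.
\end{equation}
Fix an integer $N>\max\{2K,d+r\}$ and define, for each $s\in S$, a norm on $\C^n$ by
$$
\|v\|_s=|s|^{-N}\,|Q(s)^{-1}v|.
$$
For small $\delta$ we have
\begin{equation}\label{eq:comparison}
|v|\le|Q(s)|\,|s|^N\|v\|_s\le|s|^{d+r}\|v\|_s.
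\end{equation}
By (\ref{eq:derivative}) and (\ref{eq:orbit}), if $z\in B_{f(s)}$ then
$$
\|DG(z)v\|_s\le(1+K|s|^r)\left|\frac{f(s)}s\right|^N\|v\|_{f(s)}
\le e^{(K-N/2)|s|^r}\|v\|_{f(s)}\le\|v\|_{f(s)}.
$$
Integrating along segments, we get
\begin{equation}\label{eq:nonexpansion}
\|G(z)-G(w)\|_s\le\|z-w\|_{f(s)}\qquad\text{for }s\in S,\ z,w\in B_{f(s)}.
\end{equation}

\strut

{\em Passing to the limit.-} Consider the error and its sum along an orbit,
$$
\epsilon(s)=\|G(g(f(s)))-g(s)\|_s,\qquad E(s)=\sum_{j\ge0}\epsilon(f^j(s)).
$$
The function $\epsilon$ is flat, because $G\circ\g\circ\theta=\g$ and $\|v\|_s=O(|s|^{-N-d}|v|)$. Thus, given $i\ge0$, we have $\epsilon(s)\le|s|^{i+r+1}$ for all small $s\in S$, and then $E(s)\le2|s|^{i+1}$ for those $s$ by (\ref{eq:orbit}). So $E$ is flat too. We decrease $\delta$ one last time to have $E\le1$ on $S$.

Put $\vp_0=g$ and $\vp_{j+1}=G\circ\vp_j\circ f$. We claim that $\vp_j$ is defined and holomorphic on $S$ and that
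\begin{equation}\label{eq:close}
\|\vp_j(s)-g(s)\|_s\le E(s)\qquad\text{for }s\in S.
\end{equation}
Observe that (\ref{eq:close}) implies $\vp_j(s)\in B_s$, by (\ref{eq:comparison}). The claim is trivial for $j=0$. If it holds for $j$, then $\vp_j(f(s))\in B_{f(s)}$, so $\vp_{j+1}$ is defined and holomorphic, and (\ref{eq:nonexpansion}) gives
$$
\|\vp_{j+1}(s)-g(s)\|_s\le\|\vp_j(f(s))-g(f(s))\|_{f(s)}+\epsilon(s)\le E(f(s))+\epsilon(s)=E(s).
$$
This proves the claim. Applying (\ref{eq:nonexpansion}) $j$ times, we now obtain
$$
\|\vp_{j+1}(s)-\vp_j(s)\|_s\le\|\vp_1(f^j(s))-\vp_0(f^j(s))\|_{f^j(s)}=\epsilon(f^j(s)),
$$
which is summable in $j$. Hence $\vp_j$ converges pointwise on $S$ to a map $\vp$. The $\vp_j$ are uniformly bounded, so $\vp$ is holomorphic by Montel's theorem. It satisfies $\vp=G\circ\vp\circ f$, that is, $F\circ\vp=\vp\circ f$. By (\ref{eq:close}) and (\ref{eq:comparison}), $\vp-g$ is flat, so $\vp\sim\g$. The last assertion of Theorem~\ref{th:main-technical} follows from Lemma~\ref{lm:injective}.\qed

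\section{Two-dimensional case}\label{sec:dim2}

Let $F=(F_1,F_2)$ and $\G$ be as in Theorem~\ref{Theorem1}. Take an irreducible parametrization $\g=(\g_1,\g_2)$ of $\G$ and the series $\theta$ given by Lemma~\ref{lm:theta}. Exchanging the coordinates $(x,y)$ if necessary, we assume that $\g_1\ne0$, and we call $m$ its order. Put
$$
P(s)=\begin{pmatrix}\g_1'(s)&0\\ \g_2'(s)&s^{m+r}\end{pmatrix},\qquad
J(s)=\det DF(\g(s))\in1+s\C[[s]].
$$

\begin{lemma}\label{lm:frame}
The matrix $M=P(\theta)^{-1}DF(\g)P$ is equal to $\diag(1,J)+O(s^r)$.
\end{lemma}

\begin{proof}
Differentiating (\ref{eq:theta}) gives $DF(\g)\g'=\theta'\,\g'(\theta)$. Hence $M_{11}=\theta'=1+O(s^r)$ and $M_{21}=0$. The first row of $P(\theta)^{-1}$ is $(1/\g_1'(\theta),0)$ and $\g_1'(\theta)$ has order $m-1$, so
$$
M_{12}=\frac{s^{m+r}}{\g_1'(\theta)}\,\frac{\partial F_1}{\partial y}(\g)=O(s^r).
$$
Finally, $u(\theta(s))/u(s)=1+O(s^r)$ for every non-zero $u\in\C[[s]]$. Taking $u=\det P$ we get $\theta'M_{22}=\det M=J\,(1+O(s^r))$, and thus $M_{22}=J+O(s^r)$.
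\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem1}]
By Lemma~\ref{lm:frame} and Theorem~\ref{th:main-technical}, $F$ has an attracting parabolic curve with expansion $\g$ whenever $J$ is of saddle type at some attracting direction. This settles the case $J=1+O(s^r)$. Assume then that
$$
J=1+bs^\ell+O(s^{\ell+1}),\qquad b\ne0,\quad1\le\ell<r.
$$
For $F^{-1}$, the series $\theta$ and $J$ become $\theta^{-1}=s-as^{r+1}+\cdots$ and $1/(J\circ\theta^{-1})=1-bs^\ell+\cdots$. So it suffices to find $\xi$ such that
$$
a\xi^r=-1\ \text{ and }\ \Real(b\xi^\ell)>0,\qquad\text{or}\qquad
a\xi^r=1\ \text{ and }\ \Real(b\xi^\ell)<0.
$$
The first alternative gives an attracting parabolic curve and the second a repelling one.

Since $0<\ell<r$, the sum of $b\xi^\ell$ over each of the sets $\{a\xi^r=-1\}$ and $\{a\xi^r=1\}$ is zero. If both alternatives failed, $\Real(b\xi^\ell)$ would therefore vanish on both sets. But if $\xi$ is in the first set then $e^{\pi i/r}\xi$ is in the second, and the non-zero numbers $b\xi^\ell$ and $e^{\pi i\ell/r}b\xi^\ell$ cannot both be purely imaginary, because their ratio is not real.
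\end{proof}

\begin{remark}
If $\det DF\equiv1$ then $J=1$. In this case the proof gives a parabolic curve asymptotic to $\G$ along each of the $r$ attracting directions of $\theta$ and each of the $r$ attracting directions of $\theta^{-1}$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

It remains to deduce Theorem~\ref{Theorem2}. According to the introduction of \cite{Lop-S}, a formal invariant curve $\G$ of $F\in\dif1\Cd n$, not lying in the fixed point set, is {\em well placed} when a suitable finite composition $\Phi:\Cd n\to\Cd n$ of blow-ups, ramifications and changes of coordinates transforms $(F,\G)$ into a pair $(\wt F,\wt\G)$ which has, among others, the following properties.
\begin{enumerate}[(i)]
\item $\Phi\circ\wt F=F\circ\Phi$, and $\Phi$ sends parametrizations of $\wt\G$ to parametrizations of $\G$.
\item In coordinates $(x,\yy)\in\C\times\C^{n-1}$, the curve $\wt\G$ is non-singular, transversal to $\{x=0\}$ and invariant for $\wt F$, and $\wt F$ is in {\em Ramis-Sibuya form}
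$$
\wt F(x,\yy)=\left(x+x^{k+p+1}(1+o(1)),\ \yy+x^k\left[(D(x)+x^pC)\yy+O(x^{p+1})\right]\right).
$$
Here $k\ge1$, $p\ge0$, $C$ is a constant matrix and $D=\diag(d_2,\dots,d_n)$ has polynomial entries of degree less than $p$ (so $D=0$ if $p=0$).
\item Some root $\xi$ of $\xi^{k+p}=-1$ lies in the {\em saddle domain}: for every non-zero $d_j$, with lowest order term $d_{j0}x^{\nu_j}$, we have $\Real(-d_{j0}\xi^{\nu_j-p})>0$.
\end{enumerate}
The existence of $\Phi$ is part of this hypothesis. It is shown in \cite{Lop-S} that a reduction to Ramis-Sibuya form is always possible; we neither use nor reprove that fact. In what follows, $\Phi$ may be any holomorphic germ for which (i)--(iii) hold.

\begin{proof}[Proof of Theorem~\ref{Theorem2}]
Put $r=k+p$ and let $\wt\g$ be the parametrization of $\wt\G$ with first component $s$. Then $\Phi\circ\wt\g=\g\circ\sigma$, where $\g$ is an irreducible parametrization of $\G$ and $\sigma$ has order $q\ge1$. Rescaling the parameter of $\g$, we can write $\sigma(s)=\rho(s)^q$ with $\rho(s)=s+O(s^2)$. Replace $\wt\g$ by $\wt\g\circ\rho^{-1}$. Its first component is now a series $x(s)=s+O(s^2)$, and
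$$
\Phi(\wt\g(s))=\g(s^q),\qquad\wt F\circ\wt\g=\wt\g\circ\theta,\qquad\theta(s)=s+s^{r+1}+O(s^{r+2}).
$$
In particular $\xi$ is an attracting direction of $\theta$.

Let $\ee_1,\dots,\ee_n$ be the standard basis and let $P$ have columns $\wt\g',\ee_2,\dots,\ee_n$. This matrix is invertible over $\C[[s]]$. By the chain rule and (ii),
\begin{equation}\label{eq:RS}
D\wt F(\wt\g)\,\wt\g'=\theta'\,\wt\g'(\theta),\qquad
D\wt F(\wt\g)\,\ee_j=\mu_j\ee_j+O(s^r)\quad(j\ge2),
\end{equation}
where $\mu_j(s)=1+x(s)^kd_j(x(s))$. So (\ref{eq:frame}) holds for $\wt F$ and $\wt\g$, with $\mu_1=1$. If $d_j\ne0$, then $\mu_j=1+d_{j0}s^{k+\nu_j}+\cdots$ with $1\le k+\nu_j<r$, and $d_{j0}\xi^{k+\nu_j}=-d_{j0}\xi^{\nu_j-p}$. By (iii), every $\mu_j$ is of saddle type at $\xi$.

Theorem~\ref{th:main-technical} gives $f\sim\theta$ and $\wt\vp\sim\wt\g$ with $\wt F\circ\wt\vp=\wt\vp\circ f$. The map $\psi=\Phi\circ\wt\vp$ satisfies $F\circ\psi=\psi\circ f$ and $\psi(s)\sim\g(s^q)$. By Lemma~\ref{lm:injective}, applied in the variable $s/\xi$, it is an attracting parabolic curve for $F$ on a sector $\xi S(\eta',\delta')$ with $q\eta'<\pi$. The map $s\mapsto t=s^q$ is a biholomorphism from this sector onto another one, on which $\vp(t)=\psi(t^{1/q})$ is an attracting parabolic curve with expansion $\g(t)$.
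\end{proof}

\begin{remark}
Definition~3.1 of \cite{Lop-S} also allows a term $x^kO(\|\yy\|^2)$ in the second component of $\wt F$. The construction in that paper takes place in coordinates where $\wt\G$ has contact of order greater than $p$ with the $x$-axis. In such coordinates this term contributes $O(s^r)$ to (\ref{eq:RS}), and the proof above is unchanged.
\end{remark}

\end{document}
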